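\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}[1][Proof]{\par\medskip\noindent{\bf #1} --- }{\ $\Box$\par\medskip}

\title{Bolza Problems with Discontinuous Lagrangians:\\
an Elementary Proof of the Hamilton-Jacobi Characterization of the Value Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}

\noindent
Dal Maso and Frankowska characterized the value function of an autonomous
Bolza problem, with a lower semicontinuous and locally bounded Lagrangian, as
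the only nonnegative lower semicontinuous solution of two contingent
inequalities. We give a short self-contained proof of this theorem, including
both comparison statements, and of the local Lipschitz continuity of the value
function.

Supersolutions are handled by minimizing their sum with a penalized action,
and the regularity of minimizers follows from one explicit competitor. The
proof uses no viability theory, no necessary conditions, and no maximality
principle.

\vspace{4mm}
\noindent{\bf Key words.} Discontinuous Lagrangians, Hamilton-Jacobi
equations, contingent inequalities, comparison principles.

\vspace{4mm}
\noindent{\bf AMS subject classification:} 49L20 (primary), 49L25 (secondary).

\section{Introduction}

We are concerned with the autonomous Bolza problem
\begin{equation}\label{value}
V(t,x)=\inf\Big\{\int_0^t L(y,y')\,ds+\varphi(y(t)) :
y\in W^{1,1}(0,t;\R^n),\ y(0)=x\Big\},
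\end{equation}
where $t\ge0$ and $x\in\R^n$. The final cost
$\varphi\colon\R^n\to\R_+\cup\{+\infty\}$ is lower semicontinuous and not
identically $+\infty$. The Lagrangian $L\colon\R^n\times\R^n\to\R_+$ is lower
semicontinuous, locally bounded, and convex in the velocity. Moreover
$L(x,u)\ge\Theta(u)$ for some $\Theta$ with $\Theta(u)/|u|\to+\infty$ as
$|u|\to\infty$. We use this last hypothesis in the form
\begin{equation}\label{T}
\forall\,\lambda>0,\ \exists\,\beta_\lambda\ge0,\ \forall\,(x,u),\quad
L(x,u)\ge\lambda|u|-\beta_\lambda .
\end{equation}
These assumptions are in force throughout the paper.

Put $\R_+^\star={]0,+\infty[}$ and $H(x,p)=\sup_u(\ip pu-L(x,u))$. Formally,
the value function $V$ solves
\[
V_t+H(x,-V_x)=0\ \mbox{ in }\R_+^\star\times\R^n,\qquad V(0,\cdot)=\varphi .
\]
Here $H$ may be discontinuous in $x$ and no growth bound is imposed on
solutions, so the usual uniqueness theorems for viscosity solutions do not
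apply. The main theorem of \cite[Dal Maso and Frankowska]{DF1}, Theorem~5.1
there, states that $V$ is the only nonnegative lower semicontinuous function
$W$ with $W(0,\cdot)=\varphi$ such that
\begin{gather}
\forall\,(t,x)\in\dom(W),\ t>0,\ \exists\,u\in\R^n,\quad
D_\uparrow W(t,x)(-1,u)\le-L(x,u),\label{super}\\
\forall\,(t,x)\in\dom(W),\ \forall\,u\in\R^n,\quad
D_\downarrow W(t,x)(1,-u)\le L^+(x,u).\label{sub}
\end{gather}
More precisely, (\ref{super}) alone gives $W\ge V$, and (\ref{sub}) alone
gives $W\le V$. The contingent derivatives $D_\uparrow$ and $D_\downarrow$ are
defined in Section~2, and
\[
L^+(x,u)=\limsup_{h\to0+}\frac1h\inf\Big\{\int_0^hL(y,y')\,ds :
y(0)=x-hu,\ y(h)=x\Big\}
\]
is the integrand of \cite[Amar, Bellettini and Venturini]{ABV}.

The proof in \cite{DF1} relies on the Olech-Ioffe semicontinuity theorem and
on the Lipschitz regularity of minimizers, which
\cite[Ambrosio, Ascenzi and Buttazzo]{AAB} derive from a DuBois-Reymond
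condition. The inequality $W\ge V$ is obtained by Zorn's lemma for continuous
$L$, and then by monotone approximation with continuous convex Lagrangians.
The inequality $W\le V$ comes from a measurable viability theorem. The later
paper \cite{DF3} treats subsolutions by a lemma on Dini derivatives instead.
It also reproves the regularity theorem without convexity, by means of
measurable selections and Lyapunov's theorem.

We prove the whole result (Theorem~\ref{main}) from the selection theorems of
Ascoli and Helly, Lebesgue's theorem on monotone functions, and elementary
convexity. There are three simplifications.

First, to prove $W\ge V$ we construct no trajectory along which $W$ decreases.
We add to $W$ a penalized action, which is semiconcave because arcs can be
translated, and observe that the sum can be minimal only at time zero
(Proposition~\ref{comp}). This works directly for discontinuous $L$.

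Second, the Lipschitz continuity of a minimizer follows by replacing a short
piece with a slow segment and making up the delay elsewhere at double speed
(Proposition~\ref{minlip}). The same device shows that $V$ is locally
Lipschitz for $t>0$, with no need for uniform Lipschitz bounds on minimizers
(Proposition~\ref{vlip}).

Third, one remark on affine minorants (Lemma~\ref{affine}) gives
(\ref{super}) for $V$ in a few lines. It also gives a closure lemma which
serves at once for existence, for semicontinuity, and for removing the
penalization.

The first argument uses only the following consequence of (\ref{super}):
\begin{equation}\label{visc}
\forall\,(t,x)\in\dom(W),\ t>0,\ \forall\,(p_t,p_x)\in\partial_-W(t,x),\quad
p_t+H(x,-p_x)\ge0 .
\end{equation}
For this reason the other four uniqueness theorems of \cite{DF1} follow with
little extra work (Section~5). Comparison under (\ref{visc}) was proved in
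\cite{DF2} by reduction to \cite[Theorem 5.1]{DF1}, under two further
conditions on $D_\uparrow W$ which are not needed here. See
\cite[Plaskacz and Quincampoix]{PQ} for related uniqueness results under
different hypotheses.

Several ingredients are borrowed, although all are proved below.
Proposition~\ref{plus} condenses the argument of
\cite[Propositions 3.6 and 3.7]{DF1}. For the use of Dini derivatives with
subsolutions see \cite[Theorem 4.9 and Corollary 4.11]{DF3}.
Lemmas~\ref{affine} and~\ref{closure} adapt the classical lower closure
argument of Tonelli and Cesari (see \cite{Ces}). Slowing an arc down where it
is fast and compensating elsewhere is a known idea, see \cite[Cellina]{Cel}
and \cite[Bettiol and Mariconda]{BM}. Quadratic inf-convolution
\cite[Lasry and Lions]{LL} and semiconcavity by translation of arcs
\cite[Cannarsa and Sinestrari]{CS} are standard, and so are test functions
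built from the action in weak KAM theory \cite[Fathi and Maderna]{FM}.
Finally, $L$ is already approximated from below in \cite{DF1}, and for bounded
dynamics \cite[Barles and Chasseigne]{BC} treat supersolutions by
regularizing the Hamiltonian and applying a comparison theorem. The
contribution of this note lies in the proofs of Propositions~\ref{minlip},
\ref{vlip}, and~\ref{comp}, and in the short route to the theorem which they
provide.

\section{Preliminaries}

We write $B(x,r)$ for the closed ball and $|E|$ for the Lebesgue measure of
$E$. For a function $W$ with values in $\R\cup\{+\infty\}$ and a point $a$ of
$\dom(W)=\{W<+\infty\}$, we denote by $D_\uparrow W(a)(e)$ and
$D_\downarrow W(a)(e)$ the lower and upper limits of
\[
\frac{W(a+he')-W(a)}{h}\qquad\mbox{as } h\to0+,\ e'\to e .
\]
When $e=(\pm1,u)$, a rescaling of $h$ shows that the first component of $e'$
may be kept equal to $\pm1$. The subdifferential $\partial_-W(a)$ consists of
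the vectors $p$ such that $W(b)\ge W(a)+\ip p{b-a}+o(|b-a|)$ as $b\to a$. They
satisfy
\begin{equation}\label{subd}
\forall\,e,\quad \ip pe\le D_\uparrow W(a)(e).
\end{equation}
The superdifferential $\partial_+W(a)$ is defined by the opposite inequality
for $W(b)$.

An {\em arc} of {\em duration} $\tau\ge0$ is an absolutely continuous map
$y\colon[0,\tau]\to\R^n$, and a {\em segment} is an arc with constant
velocity. The {\em action} of $y$ is $J(y)=\int_0^\tau L(y,y')\,ds$. Since $L$
is autonomous, actions add when arcs are concatenated.

For $k=1,2,\dots$ we set
\[
L_k(x,u)=\inf_{w\in\R^n}\big\{L(w,u)+k|x-w|^2\big\},\qquad
J_k(y)=\int_0^\tau L_k(y,y')\,ds .
\]
Each $L(w,\cdot)$ is finite and convex, hence continuous. So $L_k\ge0$ is an
infimum of continuous functions, and is therefore Borel and locally bounded.
Clearly $L_k\le L$, the function $x\mapsto L_k(x,u)-k|x|^2$ is concave, and
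$L_k$ satisfies (\ref{T}) with the same constants. Thus for every measurable
$E\subset[0,\tau]$
\begin{equation}\label{length}
\lambda\int_E|y'|\,ds\le J_k(y)+\beta_\lambda|E|\le J(y)+\beta_\lambda|E| .
\end{equation}

By (\ref{T}) $H$ is finite, and by convexity
\begin{equation}\label{dual}
L(x,u)=\sup\{\ip pu-c : p\in\R^n,\ c>H(x,p)\}.
\end{equation}
Each of these affine minorants remains valid near $x$.

\begin{Lemma}\label{affine}
If $c>H(x,p)$, there exist $\delta>0$ and $k_0$ such that
\[
\forall\,k\ge k_0,\ \forall\,z\in B(x,\delta),\ \forall\,v\in\R^n,\quad
L(z,v)\ge L_k(z,v)\ge\ip pv-c .
\]
\end{Lemma}

\begin{Proof}
Otherwise there are $k_i\to\infty$, $z_i\to x$, and $v_i,w_i\in\R^n$ with
\[
L(w_i,v_i)+k_i|z_i-w_i|^2<\ip p{v_i}-c .
\]
By (\ref{T}) the sequence $v_i$ is bounded, and hence $w_i\to x$. A cluster
point $v$ of $v_i$ then satisfies $L(x,v)\le\ip pv-c$, which contradicts
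$c>H(x,p)$.
\end{Proof}

We recall Helly's theorem: a uniformly bounded sequence of nondecreasing
functions on an interval has a pointwise convergent subsequence. We recall
also Lebesgue's theorem: a nondecreasing function $m\colon[a,b]\to\R$ is
differentiable almost everywhere, and $\int_a^bm'\,ds\le m(b)-m(a)$.

\begin{Lemma}\label{dini}
Let $\psi\colon[a,b]\to\R\cup\{+\infty\}$ be lower semicontinuous, with
$\psi(a)$ finite. Suppose that for some constant $M$
\[
\forall\,s\in\dom(\psi),\ s<b,\quad
\liminf_{h\to0+}\frac{\psi(s+h)-\psi(s)}h<M .
\]
Then $\psi$ is finite, differentiable almost everywhere, and
$\psi(b)\le\psi(a)+\int_a^b\psi'\,ds$.
\end{Lemma}

\begin{Proof}
Put $m(s)=Ms-\psi(s)$, and let $r<r'\le b$ with $r\in\dom(\psi)$. The set
$\{s\in[r,r']:m(s)\ge m(r)\}$ is compact, and by hypothesis its largest
element cannot be smaller than $r'$. So $m(r')\ge m(r)$. The choice $r=a$
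shows that $m$ is finite. Hence $m$ is nondecreasing, and Lebesgue's theorem
applies.
\end{Proof}

\section{The value function of the Bolza problem}

We have $V(0,\cdot)=\varphi$. Segments ending at a fixed point of
$\dom(\varphi)$ show that $V$ is locally bounded on $\R_+^\star\times\R^n$.

\begin{Lemma}\label{closure}
Let $y_k$ be arcs of duration $t_k$ such that $t_k\to t$, $y_k(0)\to x$, and
\[
\limsup_{k\to\infty}\big(J_k(y_k)+\varphi(y_k(t_k))\big)\le\gamma<+\infty .
\]
Then some arc $y$ of duration $t$ satisfies $y(0)=x$ and
$J(y)+\varphi(y(t))\le\gamma$.
\end{Lemma}

\begin{Proof}
We may assume that $J_k(y_k)\le\gamma+1$ for all $k$. Put
$m_k(s)=\int_0^sL_k(y_k,y_k')\,dr$, and extend $y_k$ and $m_k$ as constants
beyond $t_k$ to a common interval $[0,T]$. Since $\lambda$ is arbitrary in
(\ref{length}), the $y_k$ are absolutely continuous uniformly in $k$. By the
theorems of Ascoli and Helly, along a subsequence $y_k$ converges uniformly to
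an absolutely continuous $y$, and $m_k$ converges pointwise to a nondecreasing
$m$. As $m_k(t)\le J_k(y_k)$ and $y_k(t_k)\to y(t)$, we have
$m(t)+\varphi(y(t))\le\gamma$.

Let $y$ and $m$ be differentiable at $s\in{]0,t[}$, and let $c>H(y(s),p)$. For
small $h>0$ we integrate the inequality of Lemma~\ref{affine} along $y_k$ on
$[s,s+h]$ and let $k\to\infty$. This gives
\[
m(s+h)-m(s)\ge\ip p{y(s+h)-y(s)}-ch .
\]
Hence $m'(s)\ge\ip p{y'(s)}-c$, and so $m'(s)\ge L(y(s),y'(s))$ by
(\ref{dual}). By Lebesgue's theorem the restriction of $y$ to $[0,t]$ has
action at most $m(t)$.
\end{Proof}

\begin{Corollary}\label{lsc}
The infimum in (\ref{value}) is attained, and $V$ is lower semicontinuous on
$\R_+\times\R^n$.
\end{Corollary}

\begin{Proof}
Let $(t_k,x_k)\to(t,x)$ with $V(t_k,x_k)\to\gamma<+\infty$. Since $J_k\le J$,
the lemma applies to arcs which are optimal for $(t_k,x_k)$ up to $1/k$. So
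$V(t,x)\le\gamma$. A constant sequence gives a minimizer when $V(t,x)$ is
finite, and otherwise there is nothing to prove.
\end{Proof}

Both regularity results rest on the fact that time can be saved at a
proportional cost.

\begin{Lemma}\label{fast}
Let $y$ be an arc of duration $\tau$, and let $d,M\ge0$. Suppose that
$L(y,2y')\le M$ on a set of measure at least $2d$. Then there is an arc with
the same endpoints, duration $\tau-d$, and action at most $J(y)+Md$.
\end{Lemma}

\begin{Proof}
Choose a subset $F$ of that set with $|F|=2d$, and run $y$ twice as fast on
$F$. Explicitly, $\sigma(s)=s-\frac12|F\cap[0,s]|$ is a bi-Lipschitz map of
$[0,\tau]$ onto $[0,\tau-d]$, and a change of variables gives
\[
J(y\circ\sigma^{-1})=\int_{[0,\tau]\setminus F}L(y,y')\,ds
+\frac12\int_FL(y,2y')\,ds ,
\]
which is at most $J(y)+Md$.
\end{Proof}

\begin{Proposition}\label{minlip}
For $t>0$, every minimizer $y$ of (\ref{value}) is Lipschitz.
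\end{Proposition}

\begin{Proof}
Let $B(0,R)$ contain the image of $y$. Take $M$ so large that $L\le M$ on
$B(0,R)\times B(0,1)$ and that $E=\{s:L(y(s),2y'(s))\le M\}$ has positive
measure. Let $0\le a<b\le t$ and $d=|y(b)-y(a)|$. By uniform continuity there
is $\varepsilon>0$ such that $|E\setminus[a,b]|\ge2d$ whenever
$b-a\le\varepsilon$.

For such $a$ and $b$, replace $y|_{[a,b]}$ by the segment with the same
endpoints and duration $b-a+d$. Its speed is at most $1$, so its action is at
most $M(b-a+d)$. The resulting arc has duration $t+d$, and Lemma~\ref{fast}
brings the duration back to $t$ at an extra cost of at most $Md$. By
(\ref{T}) and the minimality of $y$,
\[
\lambda d-\beta_\lambda(b-a)\le\int_a^bL(y,y')\,ds\le M(b-a)+2Md .
\]
With $\lambda=2M+1$ this reads $|y(b)-y(a)|\le(M+\beta_\lambda)(b-a)$. The
bound extends to all intervals by subdivision.
\end{Proof}

The next result is \cite[Corollary 3.4]{DF1}. It is not needed for
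Theorem~\ref{main}.

\begin{Proposition}\label{vlip}
$V$ is locally Lipschitz on $\R_+^\star\times\R^n$.
\end{Proposition}

\begin{Proof}
Let $Q\subset\R_+^\star\times\R^n$ be compact. As $V$ is bounded on $Q$,
(\ref{length}) provides $R\ge1$ such that every minimizer $y$ for a point
$(t,x)\in Q$ stays in $B(0,R)$ and has length at most $Rt/2$. Hence
$|y'|\le R$ on a set of measure at least $t/2$. Let $M$ bound $L$ on
$B(0,R)\times B(0,2R)$.

Let $(t',x')\in Q$ with $d:=|t-t'|+|x-x'|\le t/4$. Shorten $y$ to duration
$t-d$ by Lemma~\ref{fast}, and precede it by the segment from $x'$ to $x$ of
duration $t'-t+d$. This last number lies between $|x-x'|$ and $2d$. So
$V(t',x')\le V(t,x)+3Md$, and we conclude by symmetry.
\end{Proof}

We turn to $L^+$. Let $h\,\ell_x(h,v)$ be the infimum of the actions of the
arcs of duration $h$ from $x-hv$ to $x$, so that
$L^+(x,u)=\limsup_{h\to0+}\ell_x(h,u)$. Comparison with segments shows that
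$L^+$ is locally bounded.

\begin{Proposition}\label{plus}
If $v_h\to u$ as $h\to0+$, then
\begin{equation}\label{joint}
\limsup_{h\to0+}\ell_x(h,v_h)=\limsup_{h\to0+,\,v\to u}\ell_x(h,v)=L^+(x,u).
\end{equation}
Moreover $L^+(y,y')\le L(y,y')$ almost everywhere along every arc $y$ of
finite action.
\end{Proposition}

\begin{Proof}
Let $M$ bound $L$ on $B(x,|u|+1)\times B(0,|u|+2)$. Let
$\theta,h\in{]0,1[}$, put $h'=(1-\theta)h$, and let $v,w\in B(u,1)$ with
$|v-w|\le\theta$. The segment of duration $\theta h$ from $x-hv$ to $x-h'w$
has velocity $w+(v-w)/\theta$. By concatenation,
\[
\ell_x(h,v)\le M\theta+\ell_x(h',w).
\]
Take $w=v_{h'}$, let $h\to0+$ and $v\to u$, and then let $\theta\to0+$. We
find that the second term of (\ref{joint}) is at most the first. The converse
is obvious, and the choice $v_h\equiv u$ identifies the common value as
$L^+(x,u)$.

For the last assertion take $x=y(s)$ and $v_h=(y(s)-y(s-h))/h$. Then
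$\ell_x(h,v_h)\le\frac1h\int_{s-h}^sL(y,y')\,dr$. For almost every $s$ the
right hand side tends to $L(y(s),y'(s))$ and $v_h\to y'(s)$.
\end{Proof}

\section{The Hamilton-Jacobi equation}

We can now prove \cite[Theorem 5.1]{DF1}.

\begin{Theorem}\label{main}
The value function $V$ is lower semicontinuous on $\R_+\times\R^n$, and
(\ref{super}) and (\ref{sub}) hold for $W=V$.

Conversely, consider any lower semicontinuous
$W\colon\R_+\times\R^n\to\R_+\cup\{+\infty\}$ with $W(0,\cdot)=\varphi$. Then
(\ref{super}) implies $W\ge V$, and (\ref{sub}) implies $W\le V$, on
$\R_+\times\R^n$.

In particular, the only such function which satisfies both inequalities
is~$V$.
\end{Theorem}

The comparison with supersolutions is contained in the following result.

\begin{Proposition}\label{comp}
Let $W\colon\R_+\times\R^n\to\R_+\cup\{+\infty\}$ be lower semicontinuous,
with $W(0,\cdot)\ge\varphi$. If $W$ satisfies (\ref{visc}), then $W\ge V$.
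\end{Proposition}

\begin{Proof}
Fix $(t,x)\in\dom(W)$ and $k\ge1$. For $(s,z)\in\R\times\R^n$ define
\[
U(s,z)=\inf\big\{k|y(0)-x|^2+k(s+\tau-t)^2+J_k(y)\big\},
\]
the infimum being over all $\tau\ge0$ and all Lipschitz arcs $y$ of duration
$\tau$ with $y(\tau)=z$. The choice $\tau=0$ gives
\begin{equation}\label{Ubound}
0\le U(s,z)\le k|z-x|^2+k(s-t)^2 .
\end{equation}

\medskip
{\bf Step 1.} {\em $U$ is continuous and $\partial_+U$ is everywhere
nonempty.} Let $(s,z)$ range over a ball. By (\ref{Ubound}) we may restrict
the infimum to $\tau\le T$, with $T$ depending on the ball. Write $y=z+\eta$
with $\eta(\tau)=0$, so that the admissible pairs $(\tau,\eta)$ do not depend
on $(s,z)$. For each pair the expression in braces, minus $ks^2+k(1+T)|z|^2$,
is concave in $(s,z)$. The same holds for the infimum. Thus $U$ is locally the
sum of a finite concave function and a polynomial, which proves the claim.

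\medskip
{\bf Step 2.} {\em The function $W(s,z)+U(s,z)+s/k$ attains its minimum over
$\R_+\times\R^n$ at a point with $s=0$.} For $s\ge0$, a bound on the
expression in braces bounds $s$, $\tau$, $y(0)$, and, by (\ref{length}), the
length of $y$. So the sublevel sets of $U$ in $\R_+\times\R^n$ are bounded. As
$W$ is nonnegative and lower semicontinuous, the minimum is attained at some
$(s,z)$. By (\ref{Ubound}) its value is at most $W(t,x)+t/k$.

Suppose that $s>0$, and pick $(\alpha,q)\in\partial_+U(s,z)$. Minimality gives
$(-\alpha-1/k,-q)\in\partial_-W(s,z)$, so by (\ref{visc})
\begin{equation}\label{strict}
H(z,q)\ge\alpha+1/k .
\end{equation}
Now let $u\in\R^n$ and $h>0$. Any competitor for $U(s+h,z-hu)$, followed by
the segment of duration $h$ and velocity $u$, is a competitor for $U(s,z)$
with the same two quadratic terms. Along this segment
$L_k\le L(z,u)+kh^2|u|^2$, as we see by taking $w=z$ in the definition of
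$L_k$. Therefore
\begin{align*}
U(s,z)&\le U(s+h,z-hu)+hL(z,u)+kh^3|u|^2\\
&\le U(s,z)+h\big(\alpha-\ip qu+L(z,u)\big)+o(h).
\end{align*}
Thus $\ip qu-L(z,u)\le\alpha$ for every $u$, which contradicts
(\ref{strict}).

\medskip
{\bf Step 3.} By Step 2, $\varphi(z)+U(0,z)\le W(t,x)+t/k$ for some $z$. So
for every $k$ there is an arc $y_k$, of some duration $t_k$, such that
\[
k|y_k(0)-x|^2+k(t_k-t)^2+J_k(y_k)+\varphi(y_k(t_k))\le W(t,x)+\frac{t+1}k .
\]
All four terms are nonnegative, so $y_k(0)\to x$ and $t_k\to t$.
Lemma~\ref{closure} now gives $V(t,x)\le W(t,x)$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{main}]
By Corollary~\ref{lsc}, $V$ is lower semicontinuous and minimizers exist. By
Proposition~\ref{minlip} they are Lipschitz.

\medskip
{\bf Step 1.} {\em $V$ satisfies (\ref{super}).} Let $y$ be a minimizer for
$(t,x)$, with $t>0$. Choose $h_i\to0+$ such that $u_i=(y(h_i)-x)/h_i$
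converges to some $u$. Let $c>H(x,p)$. Using the part of $y$ after time $h_i$
as a competitor, and then Lemma~\ref{affine}, we obtain for large $i$
\[
\frac{V(t-h_i,x+h_iu_i)-V(t,x)}{h_i}
\le-\frac1{h_i}\int_0^{h_i}L(y,y')\,ds\le c-\ip p{u_i}.
\]
So $D_\uparrow V(t,x)(-1,u)\le c-\ip pu$, and (\ref{dual}) gives
(\ref{super}).

\medskip
{\bf Step 2.} {\em $V$ satisfies (\ref{sub}).} For $(t,x)\in\dom(V)$,
concatenation gives $V(t+h,x-hv)\le V(t,x)+h\,\ell_x(h,v)$. It remains to
apply (\ref{joint}).

\medskip
{\bf Step 3.} {\em (\ref{super}) implies $W\ge V$.} Let $t>0$, let
$(p_t,p_x)\in\partial_-W(t,x)$, and let $u$ be given by (\ref{super}). By
(\ref{subd}) we have $-p_t+\ip{p_x}u\le-L(x,u)$, whence $p_t+H(x,-p_x)\ge0$.
So Proposition~\ref{comp} applies.

\medskip
{\bf Step 4.} {\em (\ref{sub}) implies $W\le V$.} Let $y$ be a minimizer for
$(t,x)$, with $t>0$. The function $\psi(s)=W(s,y(t-s))$ is lower
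semicontinuous on $[0,t]$, and $\psi(0)=\varphi(y(t))$ is finite. Let
$s\in\dom(\psi)$, $s<t$. The quotients $(y(t-s)-y(t-s-h))/h$ have a cluster
point $u$ as $h\to0+$, and $|u|$ is at most the Lipschitz constant of $y$. By
(\ref{sub}),
\[
\liminf_{h\to0+}\frac{\psi(s+h)-\psi(s)}h
\le D_\downarrow W(s,y(t-s))(1,-u)\le L^+(y(t-s),u).
\]
The right hand side is bounded independently of $s$, so Lemma~\ref{dini}
applies. For almost every $s$ we have $u=y'(t-s)$, and
Proposition~\ref{plus} yields $\psi'(s)\le L(y(t-s),y'(t-s))$. Hence
$W(t,x)=\psi(t)\le\varphi(y(t))+J(y)=V(t,x)$.
\end{Proof}

\begin{Remark}{\rm
Corollary~\ref{lsc} and Proposition~\ref{comp} do not use the local
boundedness of $L$. Suppose only that for every $R$ there is $r>0$ such that
$L$ is bounded on $B(0,R)\times B(0,r)$. Then the proof of
Proposition~\ref{minlip} still works for $(t,x)\in\dom(V)$, with $B(0,r)$ in
place of $B(0,1)$, $d=|y(b)-y(a)|/r$, and $\lambda=(2M+1)/r$. So Steps 1 and 3
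above remain valid, and we recover \cite[Corollary 5.3]{DF1}: $V$ is the least
nonnegative lower semicontinuous solution of (\ref{super}) with initial value
$\varphi$.}
\end{Remark}

\section{The cases of a continuous Lagrangian and of Lipschitz solutions}

In this section we deduce the remaining uniqueness theorems of \cite{DF1}. The
first one is \cite[Theorem 4.1]{DF1}.

\begin{Corollary}\label{cont}
If $L$ is continuous, then $L^+=L$. Hence Theorem~\ref{main} holds with $L$ in
place of $L^+$ in (\ref{sub}).
\end{Corollary}

\begin{Proof}
Segments give $L^+\le L$. Let $y_h$ be an arc of duration $h$ from $x-hu$ to
$x$ with $J(y_h)\le h\,\ell_x(h,u)+h^2$. Its action is $O(h)$, and by
(\ref{length}) so is its length. If $c>H(x,p)$, Lemma~\ref{affine} then gives
$J(y_h)\ge h(\ip pu-c)$ for small $h$. By (\ref{dual}), $L^+\ge L$.
\end{Proof}

For functions defined only for $t>0$ the initial datum is prescribed by
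\begin{gather}
\forall\,x\in\R^n,\quad\liminf_{h\to0+,\,z\to x}W(h,z)=\varphi(x),\label{in1}\\
\forall\,x\in\R^n,\ \forall\,\lambda>0,\quad
\lim_{h\to0+,\,|z-x|\le\lambda h}W(h,z)=\varphi(x).\label{in2}
\end{gather}
Together with Proposition~\ref{vlip}, the following statement contains
\cite[Theorems 4.5, 4.6, and 5.5]{DF1}.

\begin{Theorem}
Let $W\colon\R_+^\star\times\R^n\to\R_+$ be locally Lipschitz and satisfy
(\ref{in1}).
\begin{description}
\item[{\rm(a)}] If $W$ satisfies (\ref{visc}), then $W\ge V$.
\item[{\rm(b)}] If $W$ satisfies (\ref{in2}), and (\ref{sub}) for $t>0$, then
$W\le V$.
\item[{\rm(c)}] Let $L$ be continuous. If $p_t+H(x,-p_x)\le0$ for all $(t,x)$
and all $(p_t,p_x)\in\partial_-W(t,x)$, then $W\le V$. The same is true with
$\partial_+$ in place of $\partial_-$.
\end{description}
The restriction of $V$ to $\R_+^\star\times\R^n$ satisfies all these
hypotheses, those in {\rm(c)} provided that $L$ is continuous.
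\end{Theorem}

\begin{Proof}
Segments give $V(h,z)\le\varphi(x)+O(h)$ for $|z-x|\le\lambda h$. With the
lower semicontinuity of $V$, this proves (\ref{in1}) and (\ref{in2}) for $V$.
Conditions (\ref{sub}) and (\ref{visc}) follow from Theorem~\ref{main} and
(\ref{subd}). Let $L$ be continuous. The inequality on $\partial_-V$ follows
from (\ref{subd}) and Corollary~\ref{cont}. The one on $\partial_+V$ follows
from $V(t,x)\le V(t-h,x+hu)+hL(x,u)+o(h)$.

To prove (a), set $W(0,\cdot)=\varphi$. By (\ref{in1}) this extension is lower
semicontinuous, and Proposition~\ref{comp} applies.

Now let $y$ be a minimizer for $(t,x)$, and let $0<\varepsilon<t$. In case
(b), Step~4 of the proof of Theorem~\ref{main}, applied on $[\varepsilon,t]$,
gives $W(t,x)\le W(\varepsilon,y(t-\varepsilon))+J(y)$. Since $y$ is
Lipschitz, the right hand side tends to $V(t,x)$ as $\varepsilon\to0+$, by
(\ref{in2}).

In case (c), either hypothesis gives $W_t(s,z)-\ip{W_x(s,z)}u\le L(z,u)$ for
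all $u$, wherever $W$ is differentiable. By the theorems of Rademacher and
Fubini, for almost every $\xi\in\R^n$ the function $W$ is differentiable at
$(s,y(t-s)+\xi)$ for almost every $s$. Integrating along this Lipschitz curve
we obtain
\[
W(t,x+\xi)\le W(\varepsilon,y(t-\varepsilon)+\xi)+J(y+\xi),
\]
and by continuity this holds for every $\xi$. By (\ref{in1}) there are
$\varepsilon_i\to0+$ and $\xi_i\to0$ along which the right hand side tends to
$\varphi(y(t))+J(y)=V(t,x)$.
\end{Proof}

\end{document}
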